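# Uniform-in-time convergence of the finite-memory path integral scheme for open quantum systems at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-adiabatic propagator path integral (QUAPI) computes the dynamics of a quantum system in a harmonic bath by discarding all but a finite part of its memory. The available error bounds deteriorate with the simulation time, and the reliability of the method at long times has remained an open problem. We settle it for irreducible systems in Ohmic and super-Ohmic baths at positive temperature, for every coupling strength. With step size $\Delta$ and memory time $\tau$, the error is $O(\Delta^2+\int_\tau^\infty|C|)$ uniformly in time, where $C$ is the bath correlation function. The scheme converges to a unique steady state, which obeys the same bound. We also prove that the reduced dynamics is Lipschitz in the $L^1$ norm of $C$ uniformly in time, even under perturbations that correspond to no physical bath.

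## 1. Introduction

Finite quantum systems coupled to harmonic baths are standard models of electron transfer, exciton transport and decoherence [2]. Integrating out the bath gives the Feynman–Vernon path integral [1], in which the present state interacts with the whole past. The QUAPI scheme of Makri and Makarov [3] discretizes time and keeps only the most recent interactions. It is also the discretization behind the tensor network method TEMPO [4]. Both methods are routinely run far beyond the memory time in order to obtain steady states. This practice calls for an error estimate that does not depend on the length of the simulation.

Existing estimates at general coupling concern finite horizons. Mascherpa et al. [5] bounded the effect of an $L^1$ error $\varepsilon$ in the correlation function by $e^{c\varepsilon t}-1$. Rigorous proofs and extensions were given by Liu and Lu [6] and by Huang et al. [7]. Recent complexity results [8, 9, 10] also rely on stability bounds that grow with time. For instance, [9] approximates many correlation functions in $L^1$ by a number of exponentials independent of the horizon, but the resulting guarantee for the state still degrades with $t$. Results valid for all times assume weak coupling [11, 12] or small tunneling [13], or take stability and a spectral gap as hypotheses [14].

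For QUAPI itself, Strathearn, Lovett and Kirton [15] showed in a pure dephasing model that the memory cutoff can give wrong steady states and unbounded growth. They concluded that convergence cannot be guaranteed at arbitrary times. On the other hand, Link [16] numerically observed second-order convergence of steady states in a related scheme. We know of no time-uniform convergence theorem for QUAPI.

There are three difficulties. The truncated correlation function need not be positive definite, so the scheme need not be contractive. The path weights are complex, and their total variation grows exponentially in time. Finally, strong coupling leaves no small parameter, and the usual Ohmic correlation function decays only like $t^{-2}$.

In this paper we study the Hamiltonian
$$
H\otimes 1+1\otimes H_B+\sum_{a=1}^m S_a\otimes B_a , \tag{1.1}
$$
where $H,S_1,\dots,S_m$ are Hermitian $d\times d$ matrices and the $S_a$ commute. The initial state is the product of a density matrix $\rho_0$ and a centred stationary Gaussian bath state with correlations $C_{ab}(s-u)=\langle B_a(s)B_b(u)\rangle$. We write $\rho(t)$ for the reduced state and $\rho^{K,\Delta}(t)$ for its QUAPI approximation with $K$ memory steps of size $\Delta$.

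We compare the exact dynamics with an auxiliary one whose memory is confined to blocks of length $3\ell$. The block transfer operators are bounded uniformly in $\ell$, and they contract when $\ell$ is large. The reason is that a thermal bath contains classical noise, which occasionally imitates a rapid sequence of measurements. The discarded interactions have size $o(1/\ell)$, and we restore them by a convergent expansion over forests.

Expanding around the interacting dynamics is the device of [5, 6, 7]. The use of trace preservation together with tree bounds follows the weak-coupling expansion of De Roeck and Kupiainen [11]. The measurement argument combines the Zeno effect [17] with Doeblin's splitting of a probability law. Under Assumptions 2.1 and 2.2 below, we obtain the following results.

- The reduced dynamics is Lipschitz in $C\in L^1$, uniformly in time. The perturbed function need not be positive definite (Corollary 5.2).
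- For small $\Delta$ and large $K\Delta$,
$$
\sup_{t\in\Delta\mathbb N}\|\rho^{K,\Delta}(t)-\rho(t)\|_1\le c\Big(\Delta^2+\int_{K\Delta}^\infty|C(v)|\,dv\Big).
$$
The numerical steady state exists, is independent of $\rho_0$, and satisfies the same estimate (Theorem 5.4).
- These results cover the spin-boson model with any nonzero tunneling, any bias, any coupling and any positive temperature, for the usual Ohmic, super-Ohmic and Drude baths (Section 6).

The constants depend on the model and are not computed. We do not treat zero temperature, sub-Ohmic baths, or the additional tensor compression error of TEMPO.

Section 2 sets up the path integral and the assumptions. Section 3 constructs the scheme and proves a bound that is uniform in the memory length. Section 4 establishes the contraction of the block operators. Section 5 proves stability and the convergence rate. Section 6 gives examples, and Appendix A contains the proofs of Theorem 2.3 and Lemma 4.1.

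## 2. Preliminaries

Let $M_d$ be the space of complex $d\times d$ matrices with the trace norm $\|\cdot\|_1$, and let $M_d^*$ be its dual. Let $\mathcal B$ be the space of linear maps on $M_d$, with the completely bounded trace norm. We call $W\in\mathcal B$ *null* if $\operatorname{Tr}\circ W=0$, and write $\mathcal N$ for the space of null maps. For vectors and $m\times m$ matrices, $|\cdot|$ is the sum of the absolute values of the entries. The product $p\cdot h=\sum_ap_ah_a$ is bilinear. Constants $c$ depend only on $H$, the $S_a$ and $C$, and may change between lines.

After rescaling $C$, we assume $\|S_a\|\le1$. Let $\Lambda\subset\mathbb R^m$ be the joint spectrum of the $S_a$, with spectral projections $P_\lambda$. For $x=(\lambda,\lambda')\in\Lambda^2$ put $\mathcal P_xX=P_\lambda XP_{\lambda'}$ and $q=\lambda-\lambda'$. Let $S_a^L$ and $S_a^R$ denote left and right multiplication by $S_a$. The maps $Q_a=S_a^L-S_a^R$ and $L=-i[H,\cdot\,]$ are null.

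A *word* $w$ on $I=[a,b]$ is a finite set of *letters* $(W_j,s_j)\in\mathcal B\times I$ with $s_1<\dots<s_n$. Put $\|w\|=\prod_j\|W_j\|$ and
$$
U^0_I(w)=e^{(b-s_n)L}W_n\cdots e^{(s_2-s_1)L}W_1e^{(s_1-a)L}. \tag{2.1}
$$
Write $L=L_0+L_1$ with $L_0=-i[\sum_\lambda P_\lambda HP_\lambda,\cdot\,]$. Expand (2.1) in powers of $L_1$ and insert $\sum_x\mathcal P_x=1$ between all factors. This represents $U_I^0(w)$ as the total mass of a $\mathcal B$-valued measure $\mu^w$ of finite variation on step paths $x(s)=(\lambda(s),\lambda'(s))$.

For the empty word we write $\mu$. Under $\mu$, a path with values $x_0,\dots,x_n$ and jump times $v_1<\dots<v_n$ has weight
$$
\mathcal P_{x_n}e^{(b-v_n)L_0}L_1\mathcal P_{x_{n-1}}\cdots L_1\mathcal P_{x_0}e^{(v_1-a)L_0}\,dv_1\cdots dv_n .
$$
Every jump changes exactly one of $\lambda,\lambda'$, and hence changes $q$.

For a matrix function $\widetilde C(s,u)$ and a force $\xi\in L^1(I;\mathbb R^m)$, define the action
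$$
A(x)=-\iint_{a<u<s<b}q(s)\cdot\big[\widetilde C(s,u)\lambda(u)-\overline{\widetilde C(s,u)}\lambda'(u)\big]\,du\,ds-i\int_I q\cdot\xi . \tag{2.2}
$$
The Feynman–Vernon formula for (1.1), which we take as the definition of the reduced state, is
$$
\rho(t)=\int e^{A(x)}\mu(dx)\,\rho_0,\qquad I=[0,t],\quad \widetilde C(s,u)=C(s-u),\quad \xi=0. \tag{2.3}
$$

We need a larger class of perturbations. A *memory kernel* $D$ is a measurable assignment of an element $D(\mathbf s)\in\mathcal N\otimes\mathcal B^{\otimes(r-1)}$ to each $\mathbf s=(s_1>\dots>s_r)$, $r\in\{2,3\}$, such that
$$
\|D\|_*:=\sum_{r=2,3}\operatorname*{ess\,sup}_{s_1}\int\|D(\mathbf s)\|\,ds_2\cdots ds_r<\infty .
$$
Tensor products carry the projective norm. We read $D(\mathbf s)$ as a group of $r$ letters, extending all expressions multilinearly. The latest letter of a group is null and is called its *head*. Set
$$
U_I(D;w)=\sum_{n\ge0}\frac1{n!}\int U_I^0\big(w\cup D(\mathbf s_1)\cup\dots\cup D(\mathbf s_n)\big)\,d\mathbf s_1\cdots d\mathbf s_n . \tag{2.4}
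$$
Here all times lie in $I$, and the integrals include the sums over $r$. We omit $w$ when it is empty and write $U_t=U_{[-t,0]}$. The series converges absolutely, so the binomial theorem gives
$$
U_I(D+D')=\sum_{n\ge0}\frac1{n!}\int U_I\big(D;D'(\mathbf s_1)\cup\dots\cup D'(\mathbf s_n)\big)\,d\mathbf s_1\cdots d\mathbf s_n. \tag{2.5}
$$

Multiplying $\mu^w$ by $q_a(s)$, $\lambda_a(s)$ or $\lambda_a'(s)$ amounts to adding the letter $Q_a$, $S_a^L$ or $S_a^R$ at time $s$. Hence, for $\xi=0$, we have $\int e^A\mu^w=U_I(k_{\widetilde C};w)$, where
$$
k_{\widetilde C}(s,u)=-\sum_{a,b}Q_a\otimes\big(\widetilde C_{ab}(s,u)S_b^L-\overline{\widetilde C_{ab}(s,u)}S_b^R\big),\qquad \|k_{\widetilde C}\|\le4|\widetilde C|. \tag{2.6}
$$
We write $k(s-u)$ for the kernel of $C$, so that $\rho(t)=U_t(k)\rho_0$.

A term of the form (2.1) whose latest letter is null is itself null. Expanding the exponential therefore gives, for every $h\in L^1(I;\mathbb C^m)$,
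$$
\operatorname{Tr}\circ\int e^{A+\int q\cdot h}\mu^w=
\begin{cases}\operatorname{Tr}&\text{if $w$ is empty},\\0&\text{if the latest letter of $w$ is null.}\end{cases} \tag{2.7}
$$

If $\zeta$ is a centred real Gaussian process, adding its covariance to $\widetilde C$ multiplies $e^{A(x)}$ by
$$
\exp\Big(-\tfrac12\operatorname{Var}\int q\cdot\zeta\Big)=\mathbb E\exp\Big(-i\int q\cdot\zeta\Big). \tag{2.8}
$$
It is thus equivalent to adding $\zeta$ to the force and averaging.

The following two assumptions are in force throughout Sections 3–5.

**Assumption 2.1.** Only multiples of the identity commute with all of $H,S_1,\dots,S_m$.

**Assumption 2.2.** We have $C=C^{\rm q}+C^{\rm c}$, where:

1. $C^{\rm q}(-t)=C^{\rm q}(t)^*$, $\int_{\mathbb R}(1+|t|)|C^{\rm q}(t)|\,dt<\infty$, and the matrix $\int_{\mathbb R} e^{i\omega t}C^{\rm q}(t)\,dt$ is positive definite for every $\omega\ne0$;
2. $C^{\rm c}\in L^1(\mathbb R)$ is the covariance of a centred, mean-square continuous, stationary Gaussian process in $\mathbb R^m$, possibly zero.

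The second summand accommodates the $t^{-2}$ tail of an Ohmic bath. Define
$$
\kappa(v)=|C^{\rm q}(v)|+(1+|v|)^{-3},\qquad \Psi(v)=\int_v^\infty(z-v)\kappa(z)\,dz,\qquad R=8e\Psi(0),\qquad M=2e^{2R}.
$$
The function $\Psi$ decreases to zero on $[0,\infty)$. A pair $(\widetilde C,\xi)$ is *admissible* if $\xi$ is real and locally integrable, $|\widetilde C(s,u)|\le\kappa(s-u)$, and $\widetilde C$ is the kernel of a nonnegative operator on $L^2(\mathbb R;\mathbb C^m)$.

**Theorem 2.3.** *For every admissible pair, interval and word, $\operatorname{Re}A\le0$ and $\|\int e^A\mu^w\|\le\|w\|$. Consequently, $\|U_I(k;w)\|\le\|w\|$.*

This is the usual consequence of unitarity. A proof is given in Appendix A.

## 3. Finite-memory scheme and uniform boundedness

We construct the scheme in three steps.

**Step 1. Time grid.** Fix $\Delta\in(0,1]$ and one of the grids $\Delta\mathbb Z$ and $\Delta(\mathbb Z+\frac12)$. They correspond to the two symmetric Trotter splittings. Let $s^*$ be the grid point nearest to $s$. For $t\in\Delta\mathbb N$, let $g_0<\dots<g_n$ be the grid points in $[0,t]$, and put $I_j=\{s\in[0,t]:s^*=g_j\}$.

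**Step 2. Memory truncation.** Fix $K\in\mathbb N$. We retain the coefficients
$$
\eta_{jl}=\iint_{s\in I_j,\ u\in I_l,\ u<s}C(s-u)\,du\,ds,\qquad 0\le j-l\le K .
$$

**Step 3. The QUAPI scheme.** Define
$$
\rho^{K,\Delta}(t)=\sum_{x_0,\dots,x_n}\exp\Big(-\!\!\sum_{0\le j-l\le K}\!\!q_j\cdot(\eta_{jl}\lambda_l-\overline{\eta_{jl}}\lambda_l')\Big)\,e^{(t-g_n)L}\mathcal P_{x_n}e^{\Delta L}\cdots e^{\Delta L}\mathcal P_{x_0}e^{g_0L}\rho_0 . \tag{3.1}
$$
This sum can be evaluated recursively by storing only the dependence on the last $K$ path values.

**Lemma 3.1.** *Put $r(s)=s-s^*$ and $\mathcal R_sW=e^{r(s)L}We^{-r(s)L}$. For $t\in\Delta\mathbb N$ we have $\rho^{K,\Delta}(t)=U_t(k^{K,\Delta})\rho_0$, where*
$$
k^{K,\Delta}(s,u)=\mathbf 1_{\{s^*-u^*\le K\Delta\}}(\mathcal R_s\otimes\mathcal R_u)\,k(s-u).
$$

*Proof.* Expanding the exponential in (3.1) produces the letters of $k(s-u)$ at the times $s^*$ and $u^*$. Letters at the same grid point commute. In (2.1), a letter $W$ at $s^*$ can be replaced by $\mathcal R_sW$ at $s$, because $s\mapsto s^*$ is nondecreasing. The map $\mathcal R_s$ preserves $\mathcal N$, and translation by $t$ preserves the grid. This gives (2.4). ∎

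We next bound the effect of a path on later times. A path $x$ on $I=[a,b]$ generates the complex force
$$
y_I[x](s)=-\int_I\big[\widetilde C(s,u)\lambda(u)-\overline{\widetilde C(s,u)}\lambda'(u)\big]\,du,\qquad s>b. \tag{3.2}
$$
When $x$ is followed by a path $x'$, the total action is $A(x)+A(x')+\int q'\cdot y_I[x]$. The path measures compose accordingly.

More generally, let $E$ be a complex Banach space and let $\beta_a,\beta_a':I\to E$ be Bochner integrable. We call
$$
y[x]=\int_I\sum_a(\lambda_a\beta_a+\lambda_a'\beta_a')\,du
$$
a *linear memory*, and $\int_I\sum_a(\|\beta_a\|+\|\beta_a'\|)\,du$ its *weight*. For an admissible pair, (3.2) has weight at most $2\Psi(v)$ in $L^1(b+v,\infty)$, whatever the length of $I$.

**Lemma 3.2.** *Let $(\widetilde C,\xi)$ be admissible, and let $y$ be a linear memory of weight at most $4\Psi(0)$. Let $F:\{\|z\|_E<R\}\to M_d^*$ be bounded and holomorphic. Then, for every word $w$ and $h\in L^1(I;\mathbb C^m)$,*
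$$
\Big\|\int e^{A(x)+\int q\cdot h}F(y[x])\circ\mu^w(dx)\Big\|\le2e^{2\|h\|_1}\|F\|_\infty\|w\| .
$$

*Proof.* By Cauchy's estimate and polarization, the symmetric $n$-linear form in the Taylor series of $F$ at zero has norm at most $\frac{n^n}{n!}R^{-n}\|F\|_\infty\le(e/R)^n\|F\|_\infty$.

Expand $F(y[x])$ and $e^{\int q\cdot h}$. This is permitted because $\|y[x]\|\le R/(2e)$ and $\mu^w$ has finite variation. Each factor $\lambda_a$ or $\lambda_a'$ adds a letter of norm at most one. Each factor $q_a$ adds a letter of norm at most two. Theorem 2.3 bounds the resulting series by
$$
\|F\|_\infty\|w\|\,e^{2\|h\|_1}\sum_{n\ge0}\big(4e\Psi(0)/R\big)^n ,
$$
and the last sum equals $2$. ∎

## 4. Loss of memory

This section shows that the dynamics over a long block almost forgets its input. We first analyze repeated measurements and then find them inside the bath noise.

### 4.1. Repeated measurements

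For $T,\delta>0$ let $N=\lceil T/\delta^2\rceil$. For $\boldsymbol\lambda=(\lambda_0,\dots,\lambda_N)$ put
$$
V_{\boldsymbol\lambda}=P_{\lambda_N}e^{-i\delta H}P_{\lambda_{N-1}}\cdots e^{-i\delta H}P_{\lambda_0},
$$
with $P_\lambda=0$ for $\lambda\notin\Lambda$. The notation $\boldsymbol\lambda-p$ means that $p$ is subtracted from every entry.

**Lemma 4.1.** *For every $\varepsilon>0$ there is $T$ such that, for all sufficiently small $\delta$ and all $\|X\|_1\le1$,*
$$
\Big\|\sum_{\boldsymbol\lambda}V_{\boldsymbol\lambda}XV_{\boldsymbol\lambda}^*-\frac{\operatorname{Tr}X}{d}\,1\Big\|_1\le\varepsilon,\qquad
\sum_{p\ne0}\sum_{\boldsymbol\lambda}\|V_{\boldsymbol\lambda}XV_{\boldsymbol\lambda-p}^*\|_1\le\varepsilon .
$$

The proof is in Appendix A. The next lemma produces the same effect in the presence of the bath, using random forces of integral zero. For $\sigma>0$, let $E_\sigma$ be $L^1((0,\infty);\mathbb C^m)$ with the norm
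$$
\|g\|_{E_\sigma}=\int_0^\sigma|g|+\frac{\Psi(0)}{\Psi(\sigma)}\int_\sigma^\infty|g| .
$$

**Lemma 4.2.** *For every $\varepsilon>0$ there are $\sigma,\Theta>0$ and bounded functions $\varphi_1,\dots,\varphi_J:[0,\sigma]\to\mathbb R^m$ of integral zero with the following property.*

*Let $(\widetilde C,\xi)$ be admissible. Let $G:L^1((\sigma,\infty);\mathbb C^m)\to M_d^*$ be entire with $\|G(g)\|\le2e^{2\|g\|_1}$. For $\theta$ uniform on $[-\Theta,\Theta]^J$, define the integral over paths on $[0,\sigma]$*
$$
Z(g)=\mathbb E\int\exp\Big(A(x)+\int_0^\sigma q\cdot\big(g-i\textstyle\sum_j\theta_j\varphi_j\big)\Big)\,G\big(g|_{(\sigma,\infty)}+y_{[0,\sigma]}[x]\big)\circ\mu(dx).
$$
*Then there is a number $z$, independent of $g$, such that*
$$
\|Z(g)-z\operatorname{Tr}\|\le\varepsilon\Big(1+\frac1\sigma\int_0^\sigma|\xi|\Big)\qquad\text{whenever }\|g\|_{E_\sigma}<R .
$$

*Proof.* Let $\varepsilon_1>0$, and take $T$ from Lemma 4.1 for $\varepsilon_1$. For small $\delta$, set $\sigma=N\delta$ and $t_n=n\delta$. On the relevant ball, $G$ and its derivative are bounded by $c$. Since $\operatorname{Re}A\le0$, the integrand is also bounded by $c$. Every estimate below is uniform in $\widetilde C$, $G$ and $g$.

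*Step 1. The random force imposes a constraint.* Let $\chi_n$ be a bounded probability density on $[0,\sigma]$, supported within distance $\zeta$ of $t_n$. As the $\varphi_j$, take the functions $\chi_n-\chi_{n-1}$, $1\le n\le N$, times each coordinate vector. If $x$ has no jump within $\zeta$ of any $t_n$, averaging over $\theta$ gives the factor
$$
\prod_{n,a}\operatorname{sinc}\big(\Theta(q_a(t_n)-q_a(t_{n-1}))\big).
$$
As $\Theta\to\infty$, this converges uniformly to the indicator of
$$
\Omega=\{x:q(t_0)=q(t_1)=\dots=q(t_N)\}.
$$
For fixed $\delta$, the variation of $\mu$ on the other paths tends to zero with $\zeta$. Thus, once $\delta$ is chosen, we can choose $\zeta$ and $\Theta$ so that replacing the average by $\mathbf 1_\Omega$ costs at most $\varepsilon_1$.

*Step 2. Passing to the sampled path.* On $\Omega$, no cell $(t_{n-1},t_n]$ contains exactly one jump. Within one cell, the jump-free path has weight of norm at most one. Paths with at least two jumps have total variation at most $c\delta^2$. Therefore
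$$
|\mu|(\Omega)\le ce^{cT},\qquad |\mu|\big(\Omega\cap\{\text{a jump in cell }n\}\big)\le c\delta^2e^{cT}. \tag{4.1}
$$

Let $\bar x$ equal $x(t_n)$ on cell $n$. Let $y^{\omega}$ be the force (3.2) of the constant path $\omega\in\Lambda^2$ on $[0,\sigma]$. We replace the integrand by
$$
\exp\Big(A(\bar x)+\int_0^\sigma\bar q\cdot g\Big)G(y^{x(\sigma)}). \tag{4.2}
$$
Dropping $g|_{(\sigma,\infty)}$ changes the argument of $G$ by at most $c\Psi(\sigma)$. The paths $x$ and $\bar x$ differ only on cells containing jumps. Each such cell changes the exponent by at most $c\delta+c\int_{\rm cell}(|\xi|+|g|)$. If the last jump is in cell $n$, then $\|y_{[0,\sigma]}[x]-y^{x(\sigma)}\|_1\le4\Psi(\sigma-t_n)$. By (4.1), the total error is at most
$$
ce^{cT}\Big[\Psi(\sigma)+\delta^2\Big(\sigma+R+\int_0^\sigma|\xi|\Big)+\delta^2\sum_{n=0}^{N-1}\Psi(n\delta)\Big]. \tag{4.3}
$$
As $\delta\to0$, we have $\sigma\to\infty$, $\delta^2\sigma\to0$ and $\delta^2N\to T$. Since $\Psi$ decreases to zero, (4.3) is at most $\varepsilon_1(1+\sigma^{-1}\int_0^\sigma|\xi|)$ for small $\delta$.

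*Step 3. Summation.* The function (4.2) depends only on $x(t_0),\dots,x(t_N)$. The mass of the paths with $x(t_n)=(\lambda_n,\lambda_n-p)$ for all $n$ is the map $X\mapsto V_{\boldsymbol\lambda}XV_{\boldsymbol\lambda-p}^*$. By Lemma 4.1, the terms with $p\ne0$ contribute at most $c\varepsilon_1$.

For $p=0$ the exponent in (4.2) vanishes. By Lemma 4.1, the sum of these terms is within $c\varepsilon_1$ of $z\operatorname{Tr}$, where
$$
z=\frac1d\sum_{\lambda\in\Lambda}G(y^{(\lambda,\lambda)})(P_\lambda).
$$
Taking $\varepsilon_1$ small proves the lemma. ∎

### 4.2. Contraction of the block operators

Consider a block $[a,b]$ of length $3\ell$, with consecutive thirds $B_1,B_2,B_3$. Let $\mathcal X$ be the space of bounded holomorphic maps from the open ball of radius $R$ in $L^1((0,\ell);\mathbb C^m)$ to $M_d^*$, with the supremum norm. Let $\mathbf e\in\mathcal X$ be the constant map $\operatorname{Tr}$. Define
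$$
(\mathcal L^wF)(h)=\int\exp\Big(A(x)+\int_{B_1}q(s)\cdot h(s-a)\,ds\Big)F(y[x])\circ\mu^w(dx). \tag{4.4}
$$
Here $A$ is the action on the block for the pair $(C^{\rm q},\xi)$. The function $y[x](v)$, $0<v<\ell$, is the force $y_{B_3}[x](b+v)$ formed with $C^{\rm q}$. We write $\mathcal L$ when $w$ is empty. Lemma 3.2 and (2.7) give
$$
\|\mathcal L^w\|\le M\|w\|,\qquad \mathcal L\mathbf e=\mathbf e,\qquad \mathcal L^w\mathbf e=0\ \text{ if the latest letter is null}. \tag{4.5}
$$
These statements remain true if $A$ is formed from any admissible pair, with $y$ unchanged. Differentiating with respect to the force adds letters $Q_a$. Hence changing the force by a real function $f$ changes $\mathcal L$ by at most $2M\|f\|_1$.

**Lemma 4.3.** *For all $\varepsilon,b_0>0$ there is $\ell_0$ such that, if $\ell\ge\ell_0$ and $\int_a^b|\xi|\le3b_0\ell$, then*
$$
\inf_{z\in\mathbb C}\|\mathcal LF-z\mathbf e\|\le\varepsilon\|F\|,\qquad F\in\mathcal X .
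$$

*Proof.* Let $\|F\|\le1$. Take $\sigma,\Theta,\varphi_j$ from Lemma 4.2 for a small $\varepsilon_1>0$, and extend the $\varphi_j$ by zero.

*Step 1. One controlled window.* Let $W=[t_0,t_0+\sigma]\subset B_2$, and let $(\widetilde C,\widetilde\xi)$ be admissible. Let $\mathcal L'$ be (4.4) with kernel $\widetilde C$ and force $\widetilde\xi+\sum_j\theta_j\varphi_j(\cdot-t_0)$, averaged over $\theta$.

Split the path at the endpoints of $W$. By Lemma 3.2, the integral over the part after $W$, as a function of the incoming force, is a map $G$ as in Lemma 4.2. Integrating also over $W$ gives $Z$. Thus, with time measured from $t_0$ in the argument of $Z$,
$$
(\mathcal L'F)(h)=\int e^{A(x)+\int_{B_1}q\cdot h(\cdot-a)}Z\big(y_{[a,t_0]}[x]\big)\circ\mu(dx),
$$
where $x$ is now a path on $[a,t_0]$. The memory $y_{[a,t_0]}$ has weight at most $4\Psi(0)$ in $E_\sigma$. Apply Lemma 3.2 to $Z-z\operatorname{Tr}$, and apply (2.7) to the constant $z\operatorname{Tr}$. We obtain
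$$
\|\mathcal L'F-z\mathbf e\|\le M\varepsilon_1\Big(1+\frac1\sigma\int_W|\widetilde\xi|\Big). \tag{4.6}
$$

*Step 2. Extracting classical noise.* Choose real Schwartz functions $f_j$, with Fourier transforms supported in a symmetric compact set $\mathcal K\subset\mathbb R\setminus\{0\}$, such that
$$
2M\Theta\sum_j\|f_j-\varphi_j\|_1\le\varepsilon_1 .
$$
This is possible because $\int\varphi_j=0$. Indeed, convolving $\varphi_j$ with a smooth even low-pass filter gives a function that tends in $L^1$ to $\varphi_j$ as the cutoff tends to infinity, and to zero as the cutoff tends to zero. The difference of two such convolutions serves as $f_j$. Replacing $\varphi_j$ by $f_j$ in Step 1 adds at most $\varepsilon_1$ to (4.6).

Put $f_{j,n}=f_j(\cdot-n\sigma)$. For a finite set $\mathcal J\subset\mathbb Z$, define
$$
\widetilde C(s,u)=C^{\rm q}(s-u)-\alpha^2\sum_{n\in\mathcal J}\sum_jf_{j,n}(s)f_{j,n}(u)^{\mathsf T}.
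$$
We claim that this kernel is admissible for some $\alpha>0$ independent of $\mathcal J$. Let $P_{\mathcal K}$ be the Fourier projection onto $\mathcal K$. The Cauchy–Schwarz inequality gives
$$
\sum_{n\in\mathbb Z}|\langle f_{j,n},g\rangle|^2\le\|f_j\|_1\,\sup_s\sum_n|f_{j,n}(s)|\ \|P_{\mathcal K}g\|_2^2 .
$$
By Assumption 2.2, convolution with $C^{\rm q}$ dominates a positive multiple of $P_{\mathcal K}$. Hence $\widetilde C\ge0$ for small $\alpha$. The sum $\sum_n|f_{j,n}(s)||f_{j,n}(u)|$ decays faster than every power of $|s-u|$, so also $|\widetilde C(s,u)|\le\kappa(s-u)$ for small $\alpha$. We require in addition that $\alpha\sum_j\|f_j\|_1\le\sigma$.

By (2.8), $\mathcal L$ is the expectation of the block operator with kernel $\widetilde C$ and force
$$
\xi+\sum_{n\in\mathcal J}\sum_j\gamma_{j,n}f_{j,n},
$$
where the $\gamma_{j,n}$ are independent $N(0,\alpha^2)$ variables.

*Step 3. Waiting for a controlled window.* For some $p_0\in(0,\frac12]$, the law of $\gamma_n=(\gamma_{j,n})_j$ is a mixture, with weight $p_0$, of the uniform law on $[-\Theta,\Theta]^J$ and a remainder law. The remainder is at most twice the Gaussian law. Choose $n_0$ with $(1-p_0)^{n_0}\le\varepsilon_1$.

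For large $\ell$, the middle third contains at least $\ell/(2\sigma)$ windows $[n\sigma,(n+1)\sigma]$. At most $\ell/(4\sigma)$ of them have $\int|\xi|>12b_0\sigma$. Thus, for $\ell\ge\ell_0$, we can let $\mathcal J$ index $n_0$ of the other windows.

Generate the mixtures with independent coins. The event that no uniform component is selected contributes at most $M\varepsilon_1$. Otherwise, condition on the first index $n$ at which it is selected. Include all terms with $n'\ne n$ in $\widetilde\xi$. Under this conditioning they are independent of $\gamma_n$, and $\mathbb E|\gamma_{j,n'}|\le2\alpha$. On the $n$th window $W$ we therefore have
$$
\mathbb E\int_W|\widetilde\xi|\le12b_0\sigma+2\alpha\sum_j\|f_j\|_1\le(12b_0+2)\sigma .
$$
Averaging (4.6) gives a number $z$ with $\|\mathcal LF-z\mathbf e\|\le\varepsilon_1+M(12b_0+4)\varepsilon_1$. This is at most $\varepsilon$ for small $\varepsilon_1$. ∎

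From now on, $\xi$ is the Gaussian process with covariance $C^{\rm c}$. For each block write
$$
\mathcal L=\Pi+\mathcal E,\qquad \Pi F=(\mathcal LF)(0)(1/d)\;\mathbf e ,
$$
where $1/d$ is the maximally mixed state. Then $\|\Pi\|\le M$, $\|\mathcal E\|\le2M$, $\Pi\mathbf e=\mathbf e$ and $\mathcal E\mathbf e=0$.

**Theorem 4.4.** *For all sufficiently large $\ell$ and any $n$ blocks with disjoint interiors,*
$$
\mathbb E\prod_{j=1}^n\|\mathcal E_j\|\le2^{-n}.
$$

*Proof.* Set $b_0=1+\mathbb E|\xi(0)|$, and call a block bad if $\int|\xi|>3b_0\ell$ on it. Lemma 4.3 with $\varepsilon=1/8$ gives $\|\mathcal E\|\le1/4$ on every other block. This suffices if $C^{\rm c}=0$.

Otherwise we use Gaussian concentration [18, Chapter 7]: an integrable supremum of countably many centred, jointly Gaussian variables of variance at most $v$ exceeds its mean by $z$ with probability at most $e^{-z^2/(2v)}$. For a union $B$ of $n'$ blocks, $\int_B|\xi|$ is such a supremum, with $v\le|B|\,\|C^{\rm c}\|_{L^1}$. Hence these blocks are all bad with probability at most $p_\ell^{n'}$, where $p_\ell=\exp(-3\ell/(2\|C^{\rm c}\|_{L^1}))$.

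Expanding $\prod_j(\frac14+2M\mathbf 1_{\{j\text{ bad}\}})$ bounds the expectation by $(\frac14+2Mp_\ell)^n$. This is at most $2^{-n}$ for large $\ell$. ∎

## 5. Uniform-in-time approximation

We first prove stability under general memory kernels and then apply it to the scheme.

### 5.1. Stability and steady states

**Theorem 5.1.** *There are $\varepsilon_*,c>0$ such that every memory kernel $D$ with $\|D\|_*\le\varepsilon_*$ satisfies*
$$
\sup_{t\ge0}\|U_t(k+D)\|\le c .
$$
*Moreover, there is a matrix $\rho_\infty(D)$ such that $U_t(k+D)X\to(\operatorname{Tr}X)\rho_\infty(D)$ as $t\to\infty$, for every $X\in M_d$.*

*Proof.* *Step 1. The auxiliary dynamics.* Partition $(-\infty,0]$ into blocks of length $3\ell$, with $\ell$ as in Theorem 4.4. Define $C^\flat(s,u)=C^{\rm q}(s-u)$ in two cases: when $u,s$ lie in the same block, and when $u$ lies in the last third of a block and $s$ in the first third of the next. Set $C^\flat=0$ otherwise.

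Let $k^\flat$ be the kernel of $C^\flat+C^{\rm c}$. Every discarded pair has $s-u\ge\ell$, so
$$
\|k-k^\flat\|_*\le4\int_\ell^\infty|C^{\rm q}|=o(1/\ell). \tag{5.1}
$$

For $O\in M_d^*$, let $F_O\in\mathcal X$ be the constant map $O$. By (2.8) and (4.4),
$$
O\circ U_t(k^\flat;w)=\mathbb E\big[(\mathcal L_{j_t}^{w_{j_t}}\cdots\mathcal L_1^{w_1}F_O)(0)\big]. \tag{5.2}
$$
Blocks are numbered backwards from time zero, and $w_j$ is the part of $w$ in block $j$. The earliest block $j_t$ is cut at $-t$ and has no incoming force. It still satisfies (4.5).

*Step 2. Decay after each head.* Mark the earliest block and every block containing a letter. Each marked block is followed in time by a possibly empty run of unmarked blocks. For a run of length $g$, numbered backwards, the identity $\mathcal L_j\mathbf e=\mathbf e$ gives
$$
\mathcal L_g\cdots\mathcal L_1=\mathcal E_g\cdots\mathcal E_1+\sum_{i=1}^g\Pi_i\mathcal E_{i-1}\cdots\mathcal E_1. \tag{5.3}
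$$
If the latest letter in the preceding marked block is null, that block annihilates the sum in (5.3).

Insert (5.3) for every run in (5.2). Each resulting product involves operators $\mathcal E_j$ from distinct blocks, so Theorem 4.4 applies to it. A general run contributes a factor at most $1+2M$. A run following a null letter contributes at most $2^{-g}$.

Suppose $w$ has $n'$ letters, some of which are designated as heads and are null. Let $d_i$ be the time from head $i$ to the next letter, or to zero if there is none. If head $i$ is the last letter in its block, the following run has length at least $d_i/(3\ell)-2$. Otherwise $d_i\le3\ell$. Since $\mathcal B$ is finite-dimensional, we conclude that
$$
\|U_t(k^\flat;w)\|\le c\,M_1^{n'}\|w\|\prod_{\text{heads}}2^{-d_i/(3\ell)},\qquad M_1=4M(1+2M). \tag{5.4}
$$
Neither $c$ nor $M_1$ depends on $\ell$ or $t$.

*Step 3. Summation over forests.* Put $D'=k-k^\flat+D$, and expand $U_t(k^\flat+D')$ by (2.5). The $n$th term has $n$ groups and at most $3n$ letters.

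Bound the product in (5.4) by a sum over all assignments of a later letter, or of time zero, to each head. An assignment has weight $\prod_i2^{-d_i'/(3\ell)}$, where $d_i'>0$ is the time from head $i$ to its target. There are at most $(3n+1)^n$ assignments.

A head can point only to time zero or to a group with a later head. Hence every assignment that can be realized is a forest on the groups, rooted at time zero. Integrate successively over its leaves, extending all integrals to $(-\infty,0]$. For each leaf, the times other than the head contribute at most $\|D'\|_*$, after summing over the size of the group. The head contributes at most
$$
\int_0^\infty2^{-v/(3\ell)}\,dv\le5\ell .
$$
For $n\ge1$, the $n$th term is therefore at most
$$
c\,\frac{(3n+1)^n}{n!}\big(5M_1^3\ell\|D'\|_*\big)^n\le c\big(20eM_1^3\ell\|D'\|_*\big)^n. \tag{5.5}
$$

By (5.1), we can fix $\ell$ so large that $20eM_1^3\ell\|k-k^\flat\|_*\le1/4$. Set $\varepsilon_*=(80eM_1^3\ell)^{-1}$. Then (5.5) is at most $c2^{-n}$, which proves the uniform bound.

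*Step 4. The limit.* Fix $w$ and let $t\to\infty$. The earliest block is then empty, and the length $g$ of the run following it tends to infinity. In (5.3), the first term tends to zero in mean. The sum, applied to the output of the later blocks, is a multiple of $\mathbf e$. Its coefficient converges in mean by Theorem 4.4. The earliest block preserves $\mathbf e$.

Thus $U_t(k^\flat;w)X$ converges to a limit proportional to $\operatorname{Tr}X$. The majorant in Step 3 does not depend on $t$, so dominated convergence completes the proof. ∎

Write $U_t'[D]=\int U_t(k;D(\mathbf s))\,d\mathbf s$. The function $z\mapsto U_t(k+zD)$ is entire, has derivative $U_t'[D]$ at zero, and is bounded by $c$ for $|z|\le\varepsilon_*/\|D\|_*$. Cauchy's estimates give, uniformly in $t$,
$$
\|U_t'[D]\|\le c\|D\|_*\qquad\text{for every }D, \tag{5.6}
$$
$$
\|U_t(k+D)-U_t(k)-U_t'[D]\|\le c\|D\|_*^2\qquad\text{if }\|D\|_*\le\varepsilon_*/2 . \tag{5.7}
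$$
Together with (2.6), these estimates yield the time-uniform form of the bound in [5, 6, 7].

**Corollary 5.2.** *Let $C':(0,\infty)\to\mathbb C^{m\times m}$ be any function with $\|C'-C\|_{L^1(0,\infty)}\le\varepsilon_*/8$. Define $\rho'(t)$ by (2.3) with $C'$ in place of $C$. Then*
$$
\sup_{t\ge0}\|\rho'(t)-\rho(t)\|_1\le c\,\|C'-C\|_{L^1(0,\infty)} .
$$
*Both $\rho(t)$ and $\rho'(t)$ converge as $t\to\infty$ to limits independent of $\rho_0$.*

### 5.2. Convergence rate

The kernel in Lemma 3.1 differs from $k$ at order $\Delta$. Its leading part is
$$
D^{\rm osc}(s,u)=\big(r(s)\operatorname{ad}\otimes1+r(u)\,1\otimes\operatorname{ad}\big)k(s-u),\qquad \operatorname{ad}W=[L,W].
$$
The oscillation of $r$ gains one further order. No derivative of $C$ is needed.

**Lemma 5.3.** *We have $\sup_{t\ge0}\|U_t'[D^{\rm osc}]\|\le c\Delta^2$.*

*Proof.* For $W\in\mathcal N$ and $W'\in\mathcal B$, put
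$$
f(s,u)=U_t\big(k;(W,s),(W',u)\big),\qquad -t<u<s<0.
$$
Write $k=\sum k_1\otimes k_2$, and suppress this sum below. We differentiate the series (2.4) in $s$. Moving $W$ forward through the free evolution produces $[W,L]$. Moving it across one letter $V$ of a kernel $k$ produces $[W,V]$. Terms with two or more kernel letters in $(s,s+\epsilon)$ contribute
$$
O\Big(\epsilon^2+\epsilon\int_0^\epsilon\|k\|\Big)=o(\epsilon).
$$
Resumming the remaining kernels gives
$$
\begin{aligned}
\partial_sf={}&U_t\big(k;([W,L],s),(W',u)\big)\\
&+\int_{-t}^sU_t\big(k;([W,k_1],s),(k_2,v),(W',u)\big)\,dv\\
&+\int_s^0U_t\big(k;(k_1,v),([W,k_2],s),(W',u)\big)\,dv .
\end{aligned}\tag{5.8}
$$
The inserted kernel is $k(s-v)$ in the second line and $k(v-s)$ in the third. The formula for $\partial_uf$ is obtained by exchanging the roles of $(W,s)$ and $(W',u)$. Both derivatives are bounded and continuous for $u<s$, because $k\in L^1$.

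The function $\varrho(s)=\frac12(r(s)^2-\Delta^2/4)$ is continuous and satisfies $\varrho'=r$ almost everywhere and $|\varrho|\le\Delta^2/8$. In $U_t'[D^{\rm osc}]$, fix the difference $s-u$ and integrate by parts along the line on which it is constant. The factor $k(s-u)$ is constant on that line, so only $\partial_s+\partial_u$ of $f$ appears.

By Theorem 2.3, the boundary terms total at most $c\Delta^2\int_0^\infty\|k\|$. By (5.8), the remaining terms are integrals of $U_t(k;\cdot)$ over groups of two or three letters. The latest letter of each group is one of $W$, $[W,L]$, $[W,k_1]$ and $k_1$, all of which are null.

The two-letter terms have weight at most $c\Delta^2\|k(s-u)\|$. The three-letter terms have one more factor $\|k(\cdot)\|$, joining $v$ to $s$ or to $u$. Whichever time is latest, integration over the other two is bounded by $c\Delta^2(\int_0^\infty\|k\|)^2$. These terms therefore equal $U_t'[D']$ for a memory kernel with $\|D'\|_*\le c\Delta^2$. The estimate (5.6) finishes the proof. ∎

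**Theorem 5.4.** *Let Assumptions 2.1 and 2.2 hold. There are $\Delta_0,\tau_0,c>0$ such that, whenever $\Delta\le\Delta_0$ and $K\Delta\ge\tau_0$, every initial density matrix satisfies*
$$
\sup_{t\in\Delta\mathbb N}\|\rho^{K,\Delta}(t)-\rho(t)\|_1\le c\Big(\Delta^2+\int_{K\Delta}^\infty|C(v)|\,dv\Big).
$$
*The limits $\rho_\infty=\lim_{t\to\infty}\rho(t)$ and $\rho_\infty^{K,\Delta}=\lim_{n\to\infty}\rho^{K,\Delta}(n\Delta)$ exist and do not depend on $\rho_0$. Their distance satisfies the same bound.*

*Proof.* Let $\epsilon=\int_{K\Delta}^\infty|C|$ and $D=k^{K,\Delta}-k$. A pair discarded by the scheme has $s^*-u^*\ge(K+1)\Delta$, and hence $s-u\ge K\Delta$. Taylor expansion of $\mathcal R_s\otimes\mathcal R_u$ gives
$$
\|D^{\rm osc}\|_*\le c\Delta,\qquad\|D-D^{\rm osc}\|_*\le c(\Delta^2+\epsilon).
$$
Choose $\Delta_0$ and $\tau_0$ so that $\|D\|_*\le\varepsilon_*/2$ and $\epsilon\le1$. By (5.6), (5.7) and Lemma 5.3,
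$$
\|U_t(k+D)-U_t(k)\|\le\|U_t'[D^{\rm osc}]\|+c\|D-D^{\rm osc}\|_*+c\|D\|_*^2\le c(\Delta^2+\epsilon).
$$
Lemma 3.1 now gives the error estimate. Since $D$ does not depend on $t$, Theorem 5.1 gives the two limits. Letting $t\to\infty$ in the estimate bounds their distance. ∎

In particular, any choice of $K$ with $K\Delta\ge\tau_0$ and $\int_{K\Delta}^\infty|C|\le\Delta^2$ gives second-order accuracy for all times. The storage needed for a prescribed accuracy is then independent of the simulation time.

## 6. Examples

This section verifies the assumptions for the standard models and shows that irreducibility cannot be dropped.

**Example 6.1 (thermal baths).** Assumption 2.1 holds for the spin-boson model $H=h_1\sigma_x+h_3\sigma_z$, $S=\sigma_z$, whenever $h_1\ne0$. It also holds for exciton models with $S_a=|a\rangle\langle a|$ and a connected hopping graph.

A bath with spectral density $J$ and inverse temperature $0<\beta<\infty$ has
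$$
C(t)=\int_{\mathbb R}e^{-i\omega t}n(\omega)\,d\omega,\qquad n(\omega)=J(|\omega|)\Big(\mathbf 1_{\{\omega>0\}}+\frac1{e^{\beta|\omega|}-1}\Big).
$$
Let $J(\omega)=J_0\omega^\nu e^{-\omega/\omega_c}$ with any $J_0,\omega_c>0$ and $\nu\ge1$. Take a smooth even cutoff $0\le\chi\le1$ that equals one near zero and has sufficiently small support. Define $C^{\rm c}$ by the even nonnegative density
$$
n^{\rm c}(\omega)=\begin{cases}\chi(\omega)\dfrac{J_0}{\beta}\Big(\dfrac12-\dfrac{|\omega|}{\omega_c}\Big),&\nu=1,\\[2mm]\chi(\omega)(1-\omega^2)\dfrac{J(|\omega|)}{e^{\beta|\omega|}-1},&\nu>1.\end{cases}
$$
In both cases $n-n^{\rm c}$ is positive and smooth away from zero.

For $\nu=1$, the subtraction removes the jump of $n'$ at zero. Hence $C^{\rm q}=O(|t|^{-3})$ and $C^{\rm c}=O(|t|^{-2})$. For $\nu>1$, the leading singularities of $n-n^{\rm c}$ and $n^{\rm c}$ have orders $\nu$ and $\nu-1$. Hence $C^{\rm q}=O(|t|^{-1-\nu})$ and $C^{\rm c}=O(|t|^{-\nu})$. Thus Assumption 2.2 holds. For the Ohmic bath, Theorem 5.4 gives the time-uniform error $O(\Delta^2+(K\Delta)^{-1})$.

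For the Drude density $J(\omega)=J_0\omega/(\omega^2+\omega_c^2)$, the function $C$ decays exponentially and has an integrable logarithmic singularity at zero. We may take $C^{\rm c}=0$.

Independent baths of these types attached to the different $S_a$ also satisfy Assumption 2.2. Their temperatures may differ, so nonequilibrium steady states are included.

**Example 6.2 (pure dephasing).** We follow the computation in [15]. Take $H=0$, $S=\sigma_z$, the grid $\Delta(\mathbb Z+\frac12)$, and $\nu=3$ in Example 6.1. The exact coherence is multiplied by $e^{-4\Gamma(t)}$, where
$$
\Gamma(t)=\int_0^\infty J(\omega)\coth(\beta\omega/2)\frac{1-\cos\omega t}{\omega^2}\,d\omega .
$$
This function is bounded. Integration by parts gives $\Gamma'(t)\sim4J_0/(\beta\omega_ct^3)$ as $t\to\infty$.

Beyond the memory time, each step of (3.1) multiplies the coherence by $e^{-4[\Gamma((K+1)\Delta)-\Gamma(K\Delta)]}$. For all large $K\Delta$, this factor is smaller than one. A nonzero initial coherence therefore tends to zero in the scheme, while the exact coherence stays bounded away from zero. So Theorem 5.4 fails without Assumption 2.1.

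## Appendix A. Proofs of Theorem 2.3 and Lemma 4.1

**Proof of Theorem 2.3.** Work in the symmetric Fock space over $L^2(\mathbb R;\mathbb C^m)$, with vacuum $\Omega_0$. For real $f$ put $B(f)=a(\widetilde C^{1/2}f)+a^*(\widetilde C^{1/2}f)$. For a step path $\lambda$ on $I$, define the unitary
$$
V[\lambda]=e^{-iB(\lambda\mathbf 1_I)}\exp\Big(-i\iint_{u<s}\lambda(s)\cdot\operatorname{Im}\widetilde C(s,u)\lambda(u)\,du\,ds-i\int_I\lambda\cdot\xi\Big).
$$
By the Weyl relations, $V$ is multiplicative under concatenation of paths. We also have
$$
\big\langle e^{-iB(g)}\Omega_0,e^{-iB(f)}\Omega_0\big\rangle=\exp\Big(-\tfrac12\langle f,\widetilde Cf\rangle-\tfrac12\langle g,\widetilde Cg\rangle+\langle g,\widetilde Cf\rangle\Big).
$$
Splitting the double integrals along the diagonal gives $\langle V[\lambda']\Omega_0,V[\lambda]\Omega_0\rangle=e^{A(x)}$. In particular, $\operatorname{Re}A\le0$.

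The constant paths define a strongly continuous unitary propagator $\sum_\lambda P_\lambda\otimes V[\lambda]$. Perturbing it by the bounded Hamiltonian $H\otimes1$ gives another unitary propagator, through the Dyson series. Consider the following map: tensor with the vacuum, evolve with this propagator, apply the letters of $w$ at their times, and trace out the Fock space. Its Dyson expansion is $\int e^A\mu^w$.

This map is a composition of quantum channels and the letters of $w$, so its norm is at most $\|w\|$. The assertion about $U_I(k;w)$ follows by taking $\widetilde C=C^{\rm q}$ and averaging over the process with covariance $C^{\rm c}$, as in (2.8). ∎

**Proof of Lemma 4.1.** Let $\mathcal P=\sum_\lambda\mathcal P_{(\lambda,\lambda)}$ and $\mathcal Z=\mathcal Pe^{\delta L}\mathcal P$. Then $\sum_{\boldsymbol\lambda}V_{\boldsymbol\lambda}XV_{\boldsymbol\lambda}^*=\mathcal Z^NX$. In the Hilbert–Schmidt norm $\|\cdot\|_2$, the map $e^{\delta L}$ is unitary and $\mathcal P$ is an orthogonal projection.

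Put $n=\lfloor1/\delta\rfloor$. On the range of $\mathcal P$ we have $\mathcal Z^j=e^{j\delta\mathcal PL\mathcal P}+O(\delta)$ for $j\le n$. For $X$ in this range,
$$
\begin{aligned}
\|X\|_2^2-\|\mathcal Z^nX\|_2^2&=\sum_{j<n}\|(1-\mathcal P)e^{\delta L}\mathcal Z^jX\|_2^2\\
&=\delta\int_0^1\|(1-\mathcal P)Le^{v\mathcal PL\mathcal P}X\|_2^2\,dv+O(\delta^2)\|X\|_2^2 .
\end{aligned}\tag{A.1}
$$
If the integral vanishes, then $e^{vL}X$ lies in the range of $\mathcal P$ for $0\le v\le1$. By analyticity, this holds for all real $v$.

The matrices with this property form a unital $*$-algebra $\mathcal A$ that commutes with every $S_a$ and is invariant under $L$. Derivations of finite-dimensional $C^*$-algebras are inner, so $L=-i[Y,\cdot\,]$ on $\mathcal A$ for some $Y\in\mathcal A$. Then $LY=0$, and Assumption 2.1 shows that $Y$ is scalar. Hence $L=0$ on $\mathcal A$. A second use of Assumption 2.1 shows that $\mathcal A$ consists of scalars.

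The integral in (A.1) is therefore at least $2c_0\|X\|_2^2$ for traceless $X$ in the range of $\mathcal P$, with some $c_0>0$. For small $\delta$ this gives
$$
\|\mathcal Z^nX\|_2^2\le(1-c_0\delta)\|X\|_2^2 .
$$
The map $\mathcal Z$ is a contraction, preserves the trace, and fixes the identity. Since $N/n\ge T/\delta$, iteration gives
$$
\big\|\mathcal Z^NX-(\operatorname{Tr}X)1/d\big\|_1\le ce^{-c_0T/2}\|X\|_1,\qquad X\in M_d. \tag{A.2}
$$
This proves the first assertion.

For the second assertion, the singular value decomposition reduces the problem to $X=|\phi\rangle\langle\psi|$ with unit vectors $\phi,\psi$. Fix $p\ne0$. Choose $\lambda_*\in\Lambda$ minimizing $\lambda\cdot p$, so that $\lambda_*-p\notin\Lambda$. Only sequences avoiding $\lambda_*$ contribute, and the Cauchy–Schwarz inequality gives
$$
\sum_{\boldsymbol\lambda}\|V_{\boldsymbol\lambda}\phi\|\,\|V_{\boldsymbol\lambda-p}\psi\|\le\Big(\sum_{\boldsymbol\lambda\text{ avoids }\lambda_*}\|V_{\boldsymbol\lambda}\phi\|^2\Big)^{1/2}.
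$$
The sum on the right is the probability that the repeated measurement never returns $\lambda_*$.

By (A.2), there is $T_0\ge1$ such that, from any state, the outcome after $\lceil T_0/\delta^2\rceil$ steps equals $\lambda_*$ with probability at least $1/(2d)$. The probability of avoiding $\lambda_*$ is thus at most $(1-1/(2d))^{\lfloor T/(2T_0)\rfloor}$. Only finitely many $p$ contribute, so taking $T$ large proves the assertion. ∎
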